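\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\cten}{\mathbin{\widehat{\otimes}}}
\newcommand{\cpow}[2]{#1^{\widehat{\otimes}(#2)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\chg}{\mathrm{chg}}
\newcommand{\tchg}{\widetilde{\mathrm{chg}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Tuples of strong connections]{Tuples of strong connections and the relative Chern-Galois character}
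\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short construction of the relative Chern-Galois character of B\"ohm and Brzezi\'nski is given. The formula for its components is evaluated on a tuple of strong connections, and the face maps are shown to act by omitting one member of the tuple. Independence of the connection then follows from the contractibility of a simplex, while invariance and additivity follow from a trace. For every entwined extension with a strong $T$-connection the character is obtained in the cyclic homology of coinvariant chains. It is obtained in the relative cyclic homology of the base algebra whenever the defining formula determines chains over that algebra, and this condition is verified for flat extensions that are split or for which $T$ is separable. An example shows that the original hypothesis of $T$-flatness does not by itself imply the condition.
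\end{abstract}

\maketitle

\section{Introduction}

Characteristic classes of non-commutative principal bundles live in cyclic homology \cite{Con}, and strong connections \cite{Haj} are the means of computing them. For principal extensions over a field, Brzezi\'nski and Hajac \cite{BH} expressed the Chern character of an associated module through a strong connection and called the result the {\em Chern-Galois character}. B\"ohm and Brzezi\'nski \cite{BB} replaced the structure coalgebra by a coring $C$ over a non-commutative ring. Their main theorem \cite[Theorem~5.4]{BB} assigns to a $T$-flat entwined extension $B\subseteq A$ with a strong $T$-connection a family of group morphisms $K_0(C)\to HC_{2n}(B|T)$, given by an explicit formula. Under further splitting and projectivity assumptions, these morphisms are shown not to depend on the connection \cite[Theorem~5.14]{BB}. Cleft extensions are treated in \cite[Section~5]{BBc}.

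The proof of the first of these theorems follows the formula through a change of dual basis, an isomorphism and a direct sum. The second requires an associated projective module, an explicit idempotent, the computation of its Chern cycle and the invariance of the Chern character. Hajac and Maszczyk \cite{HM} extended the character of a principal coaction to all cotraces, and factored it through the cyclic homology of a row extension of $B$. For the independence of the connection they too rely on associated modules.

The purpose of this note is to obtain existence and independence from a single observation. The $n$-th component of the character contains $n+1$ copies of a connection. If these are allowed to be different connections, then the face maps simply omit one of them, and the cyclic operator rotates them. So the character factors through the complex of a simplex, which is contractible. No change of basis, associated module, idempotent or Galois property is needed.

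One point must be stated plainly. The formula of \cite{BB} defines, in the first instance, an element of a circular tensor power of $A$. The proof of \cite[Theorem~5.4]{BB} begins by inferring from $T$-flatness that this element belongs to the circular tensor power of $B$. For general $T$ this is false, as Example~\ref{ex} shows, so that {\em the theorem cannot be proved exactly as printed}. We prove it in every case in which its formula determines chains over $B$. We also prove a version that holds for all entwined extensions with a strong $T$-connection, with no flatness assumption.

Section~\ref{sec.prelim} fixes the notation and contains the contractibility argument. In Section~\ref{sec.con} we attach a chain to a tuple of strong connections and establish its properties. The main result is Theorem~\ref{thm.main} in Section~\ref{sec.chg}. It includes the original statement for separable $T$, in particular for $T=k$, and it includes \cite[Theorem~5.14]{BB} with two hypotheses weakened or removed. In the same section we recover the relation with the Chern character of an associated module. The example occupies Section~\ref{sec.ex}, and nothing else depends on it.

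Several ingredients are borrowed. The use of the trace $\sum_i e_{ii}$ of a comodule comes from \cite{BH}; over a ring it is a trace of Hattori-Stallings type. The cycle computation in Lemma~\ref{lem.cone} is that of \cite[8.3.3]{Lod}, put in abstract form in \cite{HM}. Lemma~\ref{lem.middle} is the computation of \cite[Lemma~5.3]{BB}, done for two connections. The use of several connections at once is modelled on the transgression forms of classical Chern-Weil theory (cf.\ \cite{Bot}). No result of \cite{BB} is assumed.

\section{Entwined extensions and precyclic modules}\label{sec.prelim}

Throughout, $k$ is a commutative ring, $R$ is a $k$-algebra, $A$ is an $R$-ring and $C$ is an $R$-coring with coproduct $\Delta(c)=c_{(1)}\ot_R c_{(2)}$ and counit $\eps$. Summation is understood in this and in similar notation.

\subsection{Entwined extensions}
Let $(A,C,\psi)_R$ be a bijective entwining structure. Thus $\psi:C\ot_RA\to A\ot_RC$ is a bijective $R$-bimodule map, compatible with the product, unit, coproduct and counit. It makes $D=A\ot_RC$ an $A$-coring, with actions
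$$a'(a\ot_Rc)a''=a'a\,\psi(c\ot_Ra''),$$
coproduct $A\ot_R\Delta$ and counit $A\ot_R\eps$. We write $\bar c=1\ot_Rc\in D$, so that $\psi(c\ot_Ra)=\bar c\,a$. A grouplike element $g\in D$ makes $A$ a right and a left $C$-comodule, by
$$\varrho^A(a)=ga,\qquad {}^A\!\varrho(a)=\psi^{-1}(ag).$$
The subalgebra $B$ of coinvariants is the kernel of the derivation
$$\delta:A\to D,\qquad \delta(a)=ga-ag,$$
and $B\subseteq A$ is called an {\em entwined extension} \cite[Definition~2.2]{BB}. We fix such an extension and a $k$-subalgebra $T$ of $B$. The map $\delta$ is $T$-bilinear. {\em Unadorned tensor products are over $T$.}

\subsection{Cyclic homology}
A {\em precyclic module} $Y$ is a sequence of $k$-modules $Y_n$ with faces $d_0,\dots,d_n:Y_n\to Y_{n-1}$ and rotations $t:Y_n\to Y_n$ that obey the relations of a cyclic module; degeneracies are not required. On $Y_n$ put
$$\partial=\sum_{i=0}^n(-1)^id_i,\qquad \partial'=\sum_{i=0}^{n-1}(-1)^id_i,\qquad \tau=(-1)^nt,\qquad N=\sum_{i=0}^n\tau^i.$$
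The cyclic homology $HC_*(Y)$ is the total homology of the first quadrant bicomplex with $Y_n$ at every place of row $n$. The vertical maps are $\partial$ in even columns and $-\partial'$ in odd ones. The horizontal maps are $1-\tau$ out of odd columns and $N$ out of positive even ones.

For a $T$-bimodule $M$ write $M_\natural=M/[M,T]$. The {\em circular tensor powers} $\cpow{A}{n+1}=(A^{\ot(n+1)})_\natural$ form a precyclic module. We number their slots $0,\dots,n$. The face $d_i$ multiplies slot $i$ by the cyclically next one, and $t$ moves the last slot to the front. The same construction for $B$ gives Kadison's relative cyclic homology $HC_*(B|T)$ \cite{Kad}.

Let $Z_n\subseteq\cpow{A}{n+1}$ be the module of {\em coinvariant chains}, that is, the joint kernel of the maps
$$\cpow{A}{n+1}\to(A^{\ot i}\ot D\ot A^{\ot(n-i)})_\natural,\qquad i=0,\dots,n,$$
that apply $\delta$ in slot $i$. By the Leibniz rule, $Z$ is a precyclic submodule. The inclusion $B\subseteq A$ induces precyclic maps
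$$\iota_n:\cpow{B}{n+1}\to Z_n .$$
The extension is {\em $T$-flat} \cite[Definition~5.2]{BB} if $A$ and $B$ are flat as left and right $T$-modules and $\iota_0$ is bijective.

\subsection{The complex of a simplex}
Put $\kappa_q=(-1)^{\lfloor q/2\rfloor}\,q!/\lfloor q/2\rfloor!$.

\begin{lemma}\label{lem.cone}
Let $S$ be a set and $Y$ a precyclic module. Suppose given elements $\la s_0,\dots,s_n\ra\in Y_n$, for all $n\geq0$ and $s_i\in S$, such that $d_i$ omits $s_i$ and $t$ moves $s_n$ to the front. Then, for $s\in S$,
$$z(s)=\bigoplus_{q=0}^{2n}\kappa_q\,\la\underbrace{s,\dots,s}_{q+1}\ra$$
is a $2n$-cycle, and its class in $HC_{2n}(Y)$ does not depend on $s$.
\end{lemma}

\begin{proof}
It suffices to treat the universal case, in which $Y_n$ is free on $S^{n+1}$. Put $x_q=\la s,\dots,s\ra\in Y_q$; it sits in column $2n-q$. For even $q$ we have $Nx_q=(q+1)x_q$ and, if $q>0$, $\partial x_q=x_{q-1}$. For odd $q$ we have $(1-\tau)x_q=2x_q$ and $\partial'x_q=x_{q-1}$. The cycle condition therefore reads $\kappa_q=-2\kappa_{q-1}$ for even $q>0$ and $\kappa_q=q\kappa_{q-1}$ for odd $q$, and both hold.

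The combinations of tuples with sum of coefficients zero form a precyclic submodule $K$. The map $h\la s_0,\dots,s_n\ra=\la s,s_0,\dots,s_n\ra$ preserves $K$, and on $K$ it satisfies $\partial h+h\partial=1$ and $\partial'h+h\partial'=1$. Hence all columns of the bicomplex of $K$ are exact, and $HC_*(K)=0$. For any $s'\in S$, the cycle $z(s)-z(s')$ has its components in $K$, so it is a boundary.
\end{proof}

\section{Tuples of strong connections}\label{sec.con}

\begin{definition}[{\cite[Definition~3.4]{BB}}]
A {\em strong $T$-connection} is a map $\ell:C\to A\ot A$, written $\ell(c)=\ell^1(c)\ot\ell^2(c)$, which is a left comodule map for ${}^A\!\varrho\ot A$, a right comodule map for $A\ot\varrho^A$, and satisfies $\ell^1(c)\,g\,\ell^2(c)=\bar c$.
\end{definition}

In particular $\ell$ is $R$-bilinear, and
\begin{align}
\ell^1(c)\,\ell^2(c)&=\eps(c)1_A,\label{eq.counit}\\
\ell^1(c)\ot g\,\ell^2(c)&=\ell^1(c_{(1)})\ot\ell^2(c_{(1)})\,\overline{c_{(2)}},\label{eq.right}\\
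\ell^1(c)\,g\ot\ell^2(c)&=\overline{c_{(1)}}\,\ell^1(c_{(2)})\ot\ell^2(c_{(2)}).\label{eq.left}
\end{align}
The first identity results from applying the counit of $D$. The second is right colinearity, and the third is left colinearity followed by $\psi\ot A$. Below, juxtaposition of tensors means multiplication of their adjacent factors.

\begin{lemma}\label{lem.middle}
For any strong $T$-connections $\ell_0,\ell_1$ and any $c\in C$, the element $\ell_0(c_{(1)})\ell_1(c_{(2)})$ of $A\ot A\ot A$ is killed by $A\ot\delta\ot A$.
\end{lemma}

\begin{proof}
Multiply the middle factor by $g$ on the left and use \eqref{eq.right}, or on the right and use \eqref{eq.left}. In both cases the result is
$$\ell_0^1(c_{(1)})\ot\ell_0^2(c_{(1)})\,\overline{c_{(2)}}\,\ell_1^1(c_{(3)})\ot\ell_1^2(c_{(3)}).\qedhere$$
\end{proof}

From now on, $W$ denotes a left $C$-comodule that is finitely generated and projective over $R$, and $K_0(C)$ is the Grothendieck group of such comodules under direct sum. For a dual basis $\{w_i,\chi_i\}_{i\in I}$ of $W$, define the matrix $\be=(e_{ij})$ by $e_{ij}=(C\ot_R\chi_j)({}^W\!\varrho(w_i))$. Then ${}^W\!\varrho(w_i)=\sum_je_{ij}\ot_Rw_j$, and applying $C\ot_RC\ot_R\chi_j$ to the coassociativity relation for $w_i$ gives
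\begin{equation}\label{eq.e}
\Delta(e_{ij})=\sum_me_{im}\ot_Re_{mj}.
\end{equation}
For strong $T$-connections $\ell_0,\dots,\ell_n$, define an element of $\cpow{A}{n+1}$ by
\begin{multline}\label{eq.chain}
\la\ell_0,\dots,\ell_n\ra_W=\sum_{i_0,\dots,i_n}
\ell_n^2(e_{i_ni_0})\ell_0^1(e_{i_0i_1})\cten\ell_0^2(e_{i_0i_1})\ell_1^1(e_{i_1i_2})\cten\cdots\\
\cdots\cten\ell_{n-1}^2(e_{i_{n-1}i_n})\ell_n^1(e_{i_ni_0}).
\end{multline}

\begin{lemma}\label{lem.chain}
The chains \eqref{eq.chain} have the following properties.
\begin{enumerate}
\item They depend only on the isomorphism class of $W$, and are additive in $W$.
\item The rotation $t$ moves $\ell_n$ to the front, and the face $d_i$ omits $\ell_i$.
\item They belong to $Z_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Compose the $R$-bilinear map $c\mapsto\ell_0(c_{(1)})\cdots\ell_n(c_{(n+1)})\in A^{\ot(n+2)}$ with the map
$$a_0\ot\cdots\ot a_{n+1}\mapsto a_{n+1}a_0\cten a_1\cten\cdots\cten a_n .$$
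The latter kills commutators with elements of $A$, so the composite is defined on $C/[C,R]$. By \eqref{eq.e}, the chain \eqref{eq.chain} is its value on $[\sum_ie_{ii}]$. This class is the image of the coaction under the basis-free trace
$$\mathrm{Hom}_{R-}(W,C\ot_RW)\simeq{}^*W\ot_RC\ot_RW\to C/[C,R],\qquad\chi\ot_Rc\ot_Rw\mapsto[c\,\chi(w)].$$
So it is an isomorphism invariant. It is additive, because a direct sum has a block diagonal matrix.

(2) The first claim is a relabelling of the summation indices. The face $d_i$ multiplies $\ell_i^1$ by $\ell_i^2$, which by \eqref{eq.counit} leaves the counit of an entry of $\be$. This is absorbed into the cyclically preceding connection by $R$-linearity, since $\sum_me_{jm}\eps(e_{mj'})=e_{jj'}$.

(3) For $n\geq1$, Lemma~\ref{lem.middle} and \eqref{eq.e} show that applying $\delta$ in slot $1$ gives zero. By (2), the same then holds for every slot. For $n=0$ use $\la\ell\ra_W=d_0\la\ell,\ell\ra_W$.
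\end{proof}

The next lemma is the only step towards the main theorem that involves flatness.

\begin{lemma}\label{lem.descent}
Suppose that a strong $T$-connection exists, that $A$ is flat as a left and as a right $T$-module, and that one of the following holds:
\begin{enumerate}
\item[(a)] $T$ is a separable $k$-algebra and $B$ is a flat right $T$-module;
\item[(b)] $B$ is a direct summand of $A$ as a $T$-bimodule.
\end{enumerate}
Then each $\iota_n$ is injective, and its image contains all the chains \eqref{eq.chain}.
\end{lemma}

\begin{proof}
(a) For a strong $T$-connection $\ell$, the map $a\ot_Rc\mapsto a\ell(c)$ is a left $A$-linear section of $A\ot A\to D$, $a\ot a'\mapsto aga'$. Hence $D$ is a flat left $T$-module. By the flatness of $B$ and $A$, the sequences
$$0\to B^{\ot(i+1)}\ot A^{\ot(n-i)}\to B^{\ot i}\ot A\ot A^{\ot(n-i)}\to B^{\ot i}\ot D\ot A^{\ot(n-i)}$$
are exact. In particular each $B^{\ot i}$ embeds in $A^{\ot i}$, and so, by the flatness of $D$ and $A$, the last term embeds in $A^{\ot i}\ot D\ot A^{\ot(n-i)}$. Induction on $i$ identifies $B^{\ot(n+1)}$ with the joint kernel of the $n+1$ maps that apply $\delta$ to one factor of $A^{\ot(n+1)}$. For separable $T$ the functor $(-)_\natural$ is exact. Thus $\iota_n$ is a bijection onto $Z_n$, and Lemma~\ref{lem.chain}~(3) applies.

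(b) Let $\phi:A\to B$ be a $T$-bilinear retraction. Applying $\phi$ in every slot gives a left inverse of $\iota_n$. By flatness, the element in Lemma~\ref{lem.middle} lies in $A\ot B\ot A$. Hence, for $n\geq1$, the chains \eqref{eq.chain} are unchanged when $\phi$ is applied in slot $1$ and, by rotation, in any slot. So they lie in the image of $\iota_n$. For $n=0$ use $\la\ell\ra_W=d_0\la\ell,\ell\ra_W$ again.
\end{proof}

\section{The relative Chern-Galois character}\label{sec.chg}

For a single strong $T$-connection $\ell$, the chain
$$\tchg{}^T_n(\be)=\la\ell,\dots,\ell\ra_W\in\cpow{A}{n+1}$$
is the one displayed in \cite[Theorem~5.4]{BB}, and the character is given there by
\begin{equation}\label{eq.chg}
\chg^T_{2n}:[W]\longmapsto\Big[\bigoplus_{q=0}^{2n}(-1)^{\lfloor q/2\rfloor}\frac{q!}{\lfloor q/2\rfloor!}\,\tchg{}^T_q(\be)\Big].
\end{equation}
Note that $\tchg{}^T_n(\be)$ determines an element of $\cpow{B}{n+1}$ precisely when $\iota_n$ is injective and its image contains this chain. If that is so for all $n$ and $W$, we say that the chains of $\ell$ {\em descend to $B$}.

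\begin{theorem}\label{thm.main}
Let $B\subseteq A$ be an entwined extension in $(A,C,\psi)_R$, let $T$ be a $k$-subalgebra of $B$, and let $\ell$ be a strong $T$-connection.
\begin{enumerate}
\item Formula \eqref{eq.chg} defines morphisms of Abelian groups $K_0(C)\to HC_{2n}(Z)$, which do not depend on $\ell$.
\item If the chains of $\ell$ descend to $B$, then \eqref{eq.chg} defines morphisms of Abelian groups
$$\chg^T_{2n}:K_0(C)\to HC_{2n}(B|T).$$
\item Suppose that $A$ is flat as a left and as a right $T$-module, and that condition {\rm(a)} or {\rm(b)} of Lemma~\ref{lem.descent} holds. Then the chains of every strong $T$-connection descend to $B$, and the morphisms in {\rm(2)} do not depend on $\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be a set of strong $T$-connections containing $\ell$, and let $Y$ be a precyclic submodule of $Z$ containing the chains \eqref{eq.chain} of all tuples from $S$. By Lemma~\ref{lem.chain}~(2) and Lemma~\ref{lem.cone}, the chain in \eqref{eq.chg} is a cycle of $Y$, and its class is the same for all members of $S$. By Lemma~\ref{lem.chain}~(1) this class is an additive invariant of $W$, so it defines a morphism $K_0(C)\to HC_{2n}(Y)$.

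For (1), let $S$ consist of all strong $T$-connections and take $Y=Z$, as Lemma~\ref{lem.chain}~(3) allows. For (2), take $S=\{\ell\}$ and $Y_n=\iota_n(\cpow{B}{n+1})\simeq\cpow{B}{n+1}$. For (3), take the same $Y$ and all strong $T$-connections, as Lemma~\ref{lem.descent} allows.
\end{proof}

\begin{remark}
(1) Part (2) is \cite[Theorem~5.4]{BB} in every case in which its formula determines chains over $B$. By part (3), $T$-flatness suffices for this when $T$ is separable. For arbitrary $T$, the definition of $T$-flatness asks that $\iota_n$ be bijective for $n=0$. If this is asked for all $n$, then $HC_*(Z)=HC_*(B|T)$, and part (1) gives the conclusion of \cite[Theorem~5.4]{BB} together with independence of the connection.

(2) The hypotheses of \cite[Theorem~5.14]{BB} are that $B\subseteq A$ splits as a $B$-$T$ bimodule, that $A$ is locally projective as a right and flat as a left $T$-module, and that $\iota_0$ is surjective. Locally projective modules are flat, so that theorem is contained in part (3). A $T$-bilinear splitting and flatness are enough, and the assumption on $\iota_0$ is not needed.
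\end{remark}

Associated modules played no part above. For completeness we show that their relation to the character \cite[Theorem~5.10 and Lemma~5.13]{BB} also follows from \eqref{eq.counit}--\eqref{eq.left}. The idempotent is of the type introduced in \cite{BH}.

\begin{proposition}
Suppose that $A$ is flat as a left and as a right $T$-module, that $\phi:A\to B$ is a $B$-$T$ bilinear retraction, and that $\ell$ is a strong $T$-connection. Then the left $B$-module $\Gamma=A\Box_CW$ is finitely generated and projective. It is represented by an idempotent matrix $(E_{\mu\nu})$ over $B$ such that
$$\tchg{}^T_n(\be)=\sum_{\nu_0,\dots,\nu_n}E_{\nu_0\nu_1}\cten E_{\nu_1\nu_2}\cten\cdots\cten E_{\nu_n\nu_0}.$$
Hence $\chg^T_{2n}[W]$ is the $T$-relative Chern character of $\Gamma$.
\end{proposition}

\begin{proof}
The map $a\ot_Rw\mapsto(a\chi_j(w))_j$ identifies $\Gamma$ with the module of rows $p\in A^I$ such that $gp_j=\sum_ip_i\overline{e_{ij}}$. Such rows satisfy $p_j=\sum_ip_i\eps(e_{ij})$. By \eqref{eq.right} and flatness, each row $(\ell(e_{ij}))_j$ lies in $A\ot\Gamma$. So $\ell(e_{ij})=\sum_\nu x_{i\nu}\ot y_{\nu j}$ for finitely many rows $y_\nu\in\Gamma$.

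For $p\in\Gamma$, identity \eqref{eq.left} shows that $\delta\ot A$ kills $\sum_ip_i\ell(e_{ij})$. This element therefore lies in $B\ot A$ and is fixed by $\phi\ot A$. Multiplying its two factors and using \eqref{eq.counit}, we obtain
$$p=\sum_\nu\phi\Big(\sum_ip_ix_{i\nu}\Big)y_\nu .$$
This is a finite dual basis of $\Gamma$, with idempotent $E_{\mu\nu}=\phi(\sum_iy_{\mu i}x_{i\nu})$. Finally, substitute $\ell(e_{ij})=\sum_\nu x_{i\nu}\ot y_{\nu j}$ in \eqref{eq.chain} and apply $\phi$ in every slot. By Lemma~\ref{lem.descent}~(b) this does not change the chain.
\end{proof}

\section{A $T$-flat extension whose chains do not descend}\label{sec.ex}

Flatness over $T$ on each side does not make the circular tensor product exact, and the map $\iota_0$ does not control $\iota_1$. The following example exploits this.

\begin{example}\label{ex}
Let $k=R=\CC$ and $G=SL_2(\CC)\times\{\pm1\}$. Let $H\subset SL_2(\CC)\times\{1\}$ be the group of upper triangular matrices whose upper left entry $z$ satisfies $z^3=1$. The Hopf algebra $C=\cO(H)$ coacts on $P=\cO(G)$ by right translations; let $T$ be the algebra of coinvariants. For a primitive cube root of unity $\omega$, put
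$$\gamma=(\mathrm{diag}(\omega,\omega^{-1}),-1)\in G,\qquad(\theta f)(p)=f(\gamma p).$$
Then $\theta$ is a colinear automorphism of $P$. Define a comodule algebra
$$A=P\oplus Px,\qquad fx=x\,\theta(f),\qquad x^2=0,$$
with $x$ coinvariant. Give it the usual bijective entwining $\psi(c\ot_\CC a)=a_{[0]}\ot_\CC ca_{[1]}$ and the grouplike element $g=1\ot_\CC1$, so that $B=T\oplus Tx$.

The extension $B\subseteq A$ is $T$-flat. It has a strong $T$-connection for which $\tchg{}^T_1(\be)$, for the $1\times1$ matrix $\be=(z)$, is not in the image of $B\cten B$.
\end{example}

\noindent{\sl Check.} Let $(u,v)$ be the first column and $\sigma$ the sign of an element of $G$. Then $G/H=(\CC^2\setminus\{0\})/\mu_3\times\{\pm1\}$. Regular functions on $\CC^2\setminus\{0\}$ are polynomials, so $T$ is generated by $u^3,u^2v,uv^2,v^3,\sigma$, and $G/H$ is open in $\mathrm{Spec}\,T$. The quotient map $G\to G/H$ is flat, and $G\times_{G/H}G\simeq G\times H$ \cite[Part~I, Chapter~5]{Jan}. Hence $P$ is flat over $T$, and $P\ot P$ is the algebra of regular functions on the pairs $(p,p')$ with $p^{-1}p'\in H$. The translation map
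$$\varpi:C\to P\ot P,\qquad\varpi(c)(p,p')=c(p^{-1}p'),$$
is thus a strong $T$-connection for $P$.

As $Px=xP$, the algebra $A$ is flat, and $B$ is free, on both sides over $T$. Since $x\sigma=-\sigma x$ and $\sigma^2=1$, we have $A_\natural=P$, $B_\natural=T$ and $D_\natural=P\ot_\CC C$. Therefore $Z_0=T$, and the extension is $T$-flat.

The map $P\ot P\to A\ot A$, $a\ot b\mapsto ax\ot x\theta^2(b)$, is well defined and is left and right colinear. Because $x^2=0$, its image is killed by the map $a\ot a'\mapsto aga'$. So
$$\ell(c)=\varpi^1(c)\ot\varpi^2(c)+\varpi^1(c)x\ot x\,\theta^2(\varpi^2(c))$$
is a strong $T$-connection for $A$. Writing $a\ot b$ and $a'\ot b'$ for two copies of $\varpi(z)$, we find
$$\tchg{}^T_1(\be)=ba'\cten b'a\;+\;ba'x\cten x\,\theta^2(b')a\;+\;\theta(b)\theta^{-1}(a')x\cten x\,\theta(b'a).$$

Let $p\in SL_2(\CC)\times\{1\}$ be diagonal or antidiagonal. Then $p^{-1}\gamma^2p\in H$, so elements of $T$ take the same value at $\gamma p$ and at $\gamma^{-1}p$. Consequently $fx\cten xf'\mapsto f(p)f'(p)$ is well defined on the summand $Px\cten xP$ of $A\cten A$. Extend it by zero on the other three summands to a functional $\mathrm{ev}_p$. Since $\varpi(z)$ equals $1$ on the diagonal,
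$$\mathrm{ev}_p\big(\tchg{}^T_1(\be)\big)=\varpi(z)(p,\gamma^2p)+\varpi(z)(\gamma^{-1}p,\gamma p)=2\,z(p^{-1}\gamma^2p).$$
This is $2\omega^2$ for diagonal $p$ and $2\omega$ for antidiagonal $p$.

If the chain came from $B\cten B$, these numbers would be the values at $p$ of a single element of $T$. There would then be a polynomial in $u,v$ equal to $2\omega^2$ at all points $(\lambda,0)$ and to $2\omega$ at all points $(0,\lambda)$, for $\lambda\neq0$. Letting $\lambda\to0$ gives a contradiction.\hfill$\square$

\medskip

In this example \eqref{eq.chg} does not define an element of $HC_2(B|T)$, although Theorem~\ref{thm.main}~(1) applies. The example refutes the formula of \cite[Theorem~5.4]{BB} under $T$-flatness alone. It does not exclude a different construction with values in $HC_*(B|T)$ for all $T$-flat extensions, and we make no claim about that.

\end{document}
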